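\documentclass{article}
\usepackage{amsmath,amssymb}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\x}{{\mathbf x}}
\newcommand{\p}{{\mathbf p}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\head}[1]{\par\medskip{\bf\underline{#1}}\ }
\newcommand{\defn}{\par\medskip{\bf Definition.}\ }
\newcommand{\pf}[1]{\par\medskip{\it Proof}#1.\ }
\newcommand{\sect}[1]{\par\bigskip\noindent{\bf #1}\par\nopagebreak\medskip}

\begin{document}
\begin{center}
\large ON THE NUMBER OF PIECES IN AN INTERSECTION\\ OF QUASICONVEX PRODUCTS
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Minasyan proved that, in a hyperbolic group, a product of $n$ quasiconvex subgroups meets a product of $m$ quasiconvex subgroups in a finite union of translated products of intersections. We show that $(ck)^{6(n+m-2)}$ pieces suffice once certain cyclic factors are allowed. Here $c$ depends only on the ambient group, and $k$ bounds the number of orbits of branch points in the convex hulls of the subgroups. In free and surface groups, $k$ may be taken to be a bound on the ranks. In every non-elementary hyperbolic group the estimate is optimal, up to the value of $c$, for all $n$, $m$ and $k$.
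\end{abstract}

\sect{0. Introduction}

Fix a hyperbolic group $G$ and its Cayley graph $\Gamma$ for a finite generating set. We call $Y\subseteq G$ {\it $\varepsilon$-quasiconvex} if all geodesics with ends in $Y$ stay within $\varepsilon$ of $Y$, and we write $H^x=xHx^{-1}$. Given subgroups $G_1,\dots,G_n,H_1,\dots,H_m$ and elements $f,e$ of $G$, put
$$T=fG_1\cdots G_n\cap eH_1\cdots H_m.$$
Order pairs of integers coordinatewise. A {\it pure product} is a set
$$K_0K_1\cdots K_t,\qquad K_a=G_{i_a}^{\alpha_a}\cap H_{j_a}^{\beta_a},\qquad (i_0,j_0)<\dots<(i_t,j_t),$$
where $\alpha_a,\beta_a\in G$. It has at most $n+m-1$ factors. Minasyan [9; Theorems 1, $1'$] proved that if all the subgroups are quasiconvex, then $T$ is a finite union of left translates of pure products. The number of pieces produced by his argument depends on $f$, $e$ and the quasiconvexity constants.

For intersections of two subgroups much more uniform statements are now known. In free groups, Friedman [4] and Mineyev [12] proved the Hanna Neumann conjecture, and Linton [8] bounded the number of conjugacy classes of subgroups $A\cap B^g$ in terms of the ranks of $A$ and $B$. In hyperbolic groups, Lazarovich and Munro [7] bounded $\rk(A\cap B)$ in terms of these ranks when $A,B$ are torsion-free and locally quasiconvex. Later work on products has dealt with separability [10], [11] and, for cyclic factors, with exponential equations [1]. We know of no earlier bound of Hanna Neumann type for the number of pieces of $T$, even in a free group. Our aim is to find the optimal one.

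\defn A {\it centre} of a geodesic triangle, possibly ideal, is an element of $G$ within $\delta$ of all three sides, where $\delta$ is the hyperbolicity constant fixed in Section 1. For $A\le G$ let $V(A)$ be the set of centres of ideal triangles with vertices in the limit set of $A$. The {\it branching number} $b(A)$ is the number of $A$-orbits in $V(A)$.

\medskip
This number is invariant under conjugation and vanishes on elementary subgroups. If $A$ is $\varepsilon$-quasiconvex, it is bounded in terms of $G$ and $\varepsilon$. In a free group it counts, up to a constant factor, the branch points of the Stallings core of $A$.

\defn An {\it admissible product} is a product of at most $n+m-1$ factors, obtained from a pure product by inserting infinite cyclic groups $C_a$ immediately before some (possibly none) of the $K_a$. We require that $C_a\cap K_a\ne1$ and that $C_a$ be generated by a set of elements of subgroups of the form $G_i^\alpha\cap H_j^\beta$. By $r(T)$ we denote the least number of left translates of admissible products whose union is $T$.

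\head{Theorem 1.} There is a constant $c$, depending only on $G$ and its generating set, with the following property. If $k\ge1$ and $G_1,\dots,G_n,H_1,\dots,H_m$ are quasiconvex subgroups with branching numbers at most $k$, then for all $f,e\in G$
$$r(T)\le(ck)^{6(n+m-2)}.$$

Since $C_aK_a$ is a finite union of cosets of $K_a$, an admissible product is a finite union of translates of pure ones. So Theorem 1 contains Minasyan's theorem. In the estimate, only the constant $c$ can be improved:

\head{Theorem 2.} If $G$ is non-elementary, there is $c'>0$ such that for all $n,m,k\ge1$ one can find quasiconvex subgroups $G_i,H_j$, with ranks and branching numbers at most $k$, for which $r(T)\ge(c'k)^{6(n+m-2)}$ when $f=e=1$.

\medskip
Theorem 1 has two consequences that do not mention branching numbers.

\head{Corollary 1.} If all $G_i,H_j$ are conjugate to $\varepsilon$-quasiconvex subgroups, then $T$ is a union of at most $c(G,\varepsilon)^{n+m}$ translates of pure products, whatever $f$, $e$ and the conjugating elements are.

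\head{Corollary 2.} Let all $G_i,H_j$ have rank at most $k$, where $k\ge1$.

(a) If $G$ is free, then $r(T)\le(ck)^{6(n+m-2)}$ with an absolute constant $c$. The same holds with $c=c(G)$ if $G$ is virtually free or virtually a closed hyperbolic surface group.

(b) If $G$ is any hyperbolic group, and the $G_i,H_j$ are torsion-free with all their finitely generated subgroups quasiconvex in $G$, then $r(T)\le c(G,k)^{n+m}$.

\medskip
For instance, if $A,B,H$ are subgroups of rank at most $k$ in a free group, the proof shows that $AB\cap H$ consists of $O(k^6)$ double cosets $(A\cap H)x(B\cap H)$, and the exponent $6$ is attained.

The cyclic factors cannot be omitted from Theorem 1. In $G=\Z$ take $G_1=H_2=p\Z$ and $G_2=H_1=(p+1)\Z$. All branching numbers are $0$, and $T=\Z$. An increasing sequence cannot contain both $(1,2)$ and $(2,1)$, so every pure product has index at least $p$.

Nor can ranks replace branching numbers in general, as a finite-index version of an example in [9] shows. By [13], some hyperbolic group $G$ maps onto $\Z^2$ with finitely generated kernel. Let $G_1,G_2,H_1$ be the preimages of the subgroups of $(\Z/p)^2$ generated by $(1,0)$, $(0,1)$, $(1,1)$. They are quasiconvex and have bounded rank, and $G_1G_2\cap H_1=H_1$. Every admissible product has trivial image in $(\Z/p)^2$, so at least $p$ pieces are needed.

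As a by-product, we find that finiteness alone does not require hyperbolicity. A subgroup is {\it Morse}, or strongly quasiconvex [15], if for every $\lambda$ the $(\lambda,\lambda)$-quasigeodesics with ends in it stay uniformly close to it.

\head{Theorem 3.} For Morse subgroups $G_i,H_j$ of an arbitrary finitely generated group, $T$ is a finite union of translates of pure products.

\medskip
To prove Theorem 1, we attach to each element of $T$ a polygon of $n+m$ cosets and cut it into cells. In each cell, either all cosets are seen from one point in few possible ways (Section 4), or their hulls share a periodic line (Section 5). Our counting is a coarse form of Stallings' fibre product [14], as is that of [7]. Lemma 5.1 is a geometric analogue of a result on cyclic shifts of primitive words in [8; Section 2].

\sect{1. Preliminary information}

We write $d$ for the metric of $\Gamma$, $|x|=d(1,x)$, and $(x|y)_v$ for the Gromov product. A {\it line} is a bi-infinite geodesic. Fix an integer $\delta\ge1$ so large that finite triangles are $\delta$-thin, all triangles (including ideal ones) are $\delta$-slim and have centres, and
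$$(x|y)_v\ge\min\{(x|z)_v,(y|z)_v\}-\delta.\leqno(1)$$

Constants implicit in $O(\cdot)$ depend only on $G$, its generating set and constants chosen earlier. They never depend on the subgroups or on $n,m,k$. The word {\it near} means ``within distance $O(1)$''. A set {\it lies near} $Y$ if all its points are near $Y$. If nearness is a hypothesis, the constants in the conclusion may depend on it.

We use the basic theory [2], [5] freely. In particular, $(x|y)_v$ differs by $O(1)$ both from $d(v,[x,y])$ and from the distance between $v$ and a centre of $v,x,y$. A point is near the centres of a triple if and only if the three Gromov products at that point are $O(1)$. Quadrangles are $2\delta$-slim, which gives

\head{Remark 1.} If both ends of a geodesic are within $\lambda$ of a $\kappa$-quasiconvex set $Y$, then its points farther than $\lambda+2\delta$ from the ends are within $\kappa+2\delta$ of $Y$.

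\medskip
A finite subgroup of $G$ has an orbit of diameter $O(1)$. An infinite subgroup contains an element of infinite order. Such an element $g$ lies in a unique maximal elementary subgroup $E(g)$, and its stable translation length is bounded away from $0$ independently of $g$.

The letters $E,E'$ will denote subgroups of the form $E(g)$. For each of them fix a line $L_E$ joining its two limit points, and let $\tau_E$ be the least positive stable translation length in $E$. An element realizing $\tau_E$ generates a subgroup $C_E$ of index $O(1)$ in $E$, since finite subgroups have bounded order. The following facts are standard.

\head{Lemma 1.1.} (a) Only $O(1+\ell/\tau_E)$ elements of $E$ carry a given point into a given ball of radius $\ell$.

(b) If $E\ne E'$, a geodesic lying near both $L_E$ and $L_{E'}$ has length $O(\max\{\tau_E,\tau_{E'}\})$.

(c) Let $L$ be a line, and let $hL(u)$ be near $L(u+\theta)$ for $u\in[u_0,u_1]$, where $u_1-u_0\ge\theta$ and $\theta$ exceeds a suitable constant. Then $h$ has infinite order, $\tau_{E(h)}\le2\theta$, and $L[u_0,u_1+\theta]$ lies near $L_{E(h)}$.

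\pf{} Part (a) holds for $C_E$, hence for $E$.

For (b), let $g,h$ generate $C_E,C_{E'}$. The element $g^i$ shifts $L_E$ by $i\tau_E+O(1)$, and similarly for $h$. If the geodesic is too long, many commutators $[g^i,h]$ move its midpoint by $O(1)$. Two of them coincide, so $h$ commutes with a non-trivial power of $g$, and $E=E'$.

For (c), take $u\in[u_0,u_1-\theta]$. The broken line with vertices $h^iL(u)$ has segments of length $\theta+O(1)$ and Gromov products $O(1)$ at the vertices. It is therefore a uniform quasigeodesic and lies near $L_{E(h)}$. Hence so does $L[u,u+2\theta]$. $\square$

\sect{2. Products and polygons of cosets}

In this section $G$ may be any finitely generated group. If $n=m=1$, then $T$ is empty or a coset of $G_1\cap H_1$. So from now on $N=n+m\ge3$.

Label the corners of a convex $N$-gon by $1,\dots,n,m',\dots,1'$, in this order, and put $A_i=G_i$, $A_{j'}=H_j$. We identify $(i,j)$ with the segment joining $i$ and $j'$. A {\it polygon} is the convex polygon spanned by three or more corners.

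A {\it configuration} on a set $I$ of corners is a tuple of cosets $\x=(x_sA_s)_{s\in I}$. The group $G$ acts on configurations from the left. The orbit of $\x$ is its {\it type}, and $v^{-1}\x$ is its {\it view} from $v\in G$.

\head{Remark 2.} Let $Y\subseteq G$ be a union of $k$ orbits of $A_s$. If $d(v,x_sY)\le\lambda$, then $v^{-1}x_sA_s$ belongs to a fixed list of at most $k\cdot\#\{g:|g|\le\lambda\}$ cosets. A view determines the type. Two points from which $\x$ has the same view lie in one orbit of the stabilizer of $\x$.

\defn A set of configurations on a polygon $I$ is a {\it family} if for each member $\x$ there is a subgroup $C$ with two properties.

1) Either $C=1$, or $C$ is infinite cyclic and meets the stabilizer of every coset of $\x$ non-trivially.

2) For each member $\x'$ there are $g\in G$ and $\gamma_\sigma\in C$ such that $\x'|_\sigma=g\gamma_\sigma\x|_\sigma$ for all sides $\sigma$ of $I$.

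\medskip
Configurations of one type form a family. A family remains a family if we discard members or add translates of members.

For every $x\in T$ fix factorizations $x=fg_1\cdots g_n=eh_1\cdots h_m$. Let $\x$ be the configuration formed by the cosets $fg_1\cdots g_{i-1}G_i$ and $eh_1\cdots h_{j-1}H_j$. Its restriction to any side of the $N$-gon has a type independent of $x$. Moreover,
$$\x|_{(1,1)}=(fG_1,eH_1),\qquad \x|_{(n,m)}=(xG_n,xH_m).\leqno(2)$$

\head{Lemma 2.1.} Let $(1,1)=\sigma_0<\dots<\sigma_t=(n,m)$. For $1\le a\le t$ let $I_a$ be a polygon lying between $\sigma_{a-1}$ and $\sigma_a$ and having them as sides. Suppose that $x\in T'\subseteq T$ and that, for each $a$, the configurations $\x'|_{I_a}$, $x'\in T'$, form a family. Then $T'\subseteq xS\subseteq T$ for an admissible product $S$. If each of these families consists of one type, $S$ can be taken pure.

\pf{} Let $\tilde G_i,\tilde H_j$ be the stabilizers of the cosets of $\x$. Write $\sigma_a=(i_a,j_a)$ and $K_a=\tilde G_{i_a}\cap\tilde H_{j_a}$. If $C$ is the cyclic group attached to $\x|_{I_a}$, put
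$$C_a=\prod_{i\in I_a}(C\cap\tilde G_i)\ \cap\prod_{j'\in I_a}(C\cap\tilde H_j)=\prod_{i,j'\in I_a}(C\cap\tilde G_i\cap\tilde H_j).\leqno(3)$$
The equality holds because the subgroup lattice of $\Z$ is distributive. Set $S'=K_0C_1K_1\cdots C_tK_t$.

With $p_i=fg_1\cdots g_i$ we have $\tilde G_i=p_{i-1}G_ip_i^{-1}$. Hence
$$S'x\subseteq\tilde G_1\cdots\tilde G_nx=fG_1\cdots G_n.$$
The same holds for the $H_j$, so $S'x\subseteq T$.

Let $x'\in T'$ and $D_a=\{g:g\x|_{\sigma_a}=\x'|_{\sigma_a}\}$. Take $g,\gamma_\sigma$ from the definition of a family on $I_a$. If two sides $\sigma,\sigma'$ share a corner, then $\gamma_\sigma^{-1}\gamma_{\sigma'}$ stabilizes the coset at that corner. Walking from $\sigma_{a-1}$ to $\sigma_a$ in both directions around $I_a$, we get $\gamma_{\sigma_{a-1}}^{-1}\gamma_{\sigma_a}\in C_a$. Therefore
$$D_a=g\gamma_{\sigma_a}K_a\subseteq D_{a-1}C_aK_a.$$
By (2), $D_0=K_0$ and $x'x^{-1}\in D_t$. Thus $T'\subseteq S'x$.

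If $I_a$ is a triangle, (3) gives $C_a\subseteq K_{a-1}K_a$, and we delete $C_a$. Otherwise $i_a+j_a\ge i_{a-1}+j_{a-1}+2$. So at most $n+m-1$ factors remain. We also delete trivial $C_a$. If $C\ne1$, then $C_a\cap K_a\supseteq C\cap K_a\ne1$. Hence $S=x^{-1}S'x$ is admissible. For a family of one type we may take $C=1$. $\square$

\pf{ of Theorem 3} In this proof only, constants may depend on all the data except $x$.

Let $X_1,\dots,X_n$ be cosets of the given Morse subgroups such that consecutive ones meet. We claim that the vertices of a quasigeodesic edge path, which starts near $X_1$ and ends in $X_n$, split into $n$ consecutive stretches, possibly empty, the $i$-th of which lies near $X_i$. For $n=1$ this is the Morse property. For $n>1$ take $p\in X_1\cap X_2$ and a vertex $z$ of the path closest to $p$. The geodesic $[p,z]$, followed by either half of the path, is a quasigeodesic with controlled constants. So the first half lies near $X_1$, and induction applies to $[p,z]$ followed by the second half.

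Apply the claim to $[1,x]$ and to both factorizations of $x\in T$. Each vertex of $[1,x]$ receives a pair $(i,j)$ and is near both corresponding cosets. The pairs are non-decreasing along $[1,x]$. List those that occur, together with $(1,1)$ and $(n,m)$, as $\sigma_0<\dots<\sigma_t$. Put $I_a=\sigma_{a-1}\cup\sigma_a$. Using (2) at the two ends, we see that all cosets of $\x|_{I_a}$ pass near one vertex. By Remark 2, there are finitely many possibilities for the sequence $(\sigma_a)$ and the types of the $\x|_{I_a}$. Lemma 2.1 applies to each possibility. $\square$

\sect{3. Frames of quasiconvex subgroups}

We return to the hypotheses of Theorem 1.

\defn A {\it $\kappa$-frame} of $A\le G$ is a pair $(Y,V)$ of non-empty $A$-invariant sets $V\subseteq Y\subseteq G$ with the following properties. The set $Y$ is $\kappa$-quasiconvex and has finitely many orbits, and
$$\mbox{every centre of $y_1,y_2,y_3\in Y$ is within $\kappa$ of $V\cup\{y_1,y_2,y_3\}$.}\leqno(4)$$
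The {\it size} of the frame is the number of orbits in $V$.

\medskip
With a larger constant, (4) also holds for triples of points near $Y$.

\head{Lemma 3.1.} There is an integer $\kappa=O(1)$ such that every quasiconvex subgroup $A$ has a $\kappa$-frame of size $\max\{1,b(A)\}$.

\pf{} If $A$ is finite, let $Y=V$ be an orbit of diameter $O(1)$. Otherwise let $Y$ consist of the elements within $\delta$ of a line joining two limit points of $A$. It is $O(1)$-quasiconvex, and it has finitely many orbits because $A$ is quasiconvex. Let $V=V(A)$, or any one orbit in $Y$ if $V(A)$ is empty.

Suppose a centre $p$ of $y_1,y_2,y_3\in Y$ is farther than a large constant from each $y_i$. By slimness, $y_i$ is near a ray from $p$ to a limit point $\xi_i$ of $A$. Then $(\xi_i|\xi_j)_p=O(1)$ for $i\ne j$, by (1). So $p$ is near $V(A)$. $\square$

\head{Lemma 3.2.} An $O(1)$-frame $(Z,U)$ of size $\nu$ has an invariant system of geodesics $[u,w]$ with $u\in U$, $w\in Z$, called {\it spokes}, which form $O(\nu)$ orbits and satisfy (a)--(c).

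(a) Every point of $Z$ is near a spoke, and $d(z,U)=d(z,u)$ for all $z\in[u,w]$.

Let $L$ be a line lying near $Z$, and let $\omega\in L$.

(b) If $z$ is near $Z$ and $d(\omega,z)\le d(\omega,U)+O(1)$, then $z$ is near $L$.

(c) Some spoke passes near $\omega$ and lies near $L$.

\pf{} Fix a large integer $\ell=O(1)$. For $u\in U$ and $u'\in G$ with $d(u,u')=\ell$, consider the set of $z\in Z$ with
$$d(z,U)=d(z,u)=\ell+d(u',z).$$
It is finite, since $d(\cdot,U)$ is bounded on $Z$. If it is non-empty, choose in it a point $w$ farthest from $u$, and declare a geodesic $[u,w]$ to be a spoke. The group acts freely on the pairs $(u,u')$, so this can be done equivariantly. Add the degenerate spokes $[u,u]$, $u\in U$.

(a) The equality is clear. Let $z\in Z$. We may assume $d(z,U)\ge\ell$, so that $z$ belongs to one of the sets above. Then $(z|w)_u\ge\ell$. A centre $p$ of $u,z,w$ is therefore at distance at least $\ell-O(1)$ from $U$, the error being independent of $\ell$. By (4), $p$ is near $z$ or $w$. Since $d(u,z)\le d(u,w)$, it is near $z$ in both cases. So $z$ is near $[u,w]$.

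(b) Let $z$ be near $Z$, and let $\bar z$ be a closest point of $L$. It is near $[\omega,z]$. It is also near a centre of $z$ and two distant points of $L$. By (4),
$$\mbox{$\bar z$ is near $z$ or near $U$.}\leqno(5)$$
In the second case the hypothesis of (b) gives $d(\omega,\bar z)\ge d(\omega,z)-O(1)$, so again $\bar z$ is near $z$.

(c) If $d(\omega,U)$ is at most a suitable constant, take a degenerate spoke. Otherwise take any spoke $[u,w]$ passing near $\omega$. By (a) and (b), $u$ is near $L$. By (a), all points of $[\omega,w]$ are at distance at least $d(\omega,U)-O(1)$ from $U$. This excludes the second case of (5) for $z=w$, so $w$ is near $L$ too. $\square$

\medskip
Fix frames of the groups $A_s$ as in Lemma 3.1. A coset $xA_s$ carries the translate of the frame by $x$. Put $\mu=\kappa+3\delta$.

Consider a {\it pair}, that is, a configuration $\p$ on two given corners, with frames $(Y,V)$ and $(Y',V')$. It is {\it short} if $d(Y,Y')\le2\mu$, and {\it long} otherwise. A {\it link} is an element $(y,y')\in Y\times Y'$ with
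$$d(y,y')\le\max\{2\mu,d(Y,Y')\}.$$
Let $Z$ be the set of points occurring in links.

\head{Lemma 3.3.} If $\p$ is long, then $Z$ has $O(1)$ points. If $\p$ is short, its stabilizer has an $O(1)$-frame $(Z,U)$ of size at most $1+\nu(\p)$, where the sum of the numbers $\nu(\p)$ over all short types is $O(k^2)$.

\pf{} Let $(y_1,y_1')$ and $(y_2,y_2')$ be links of a long pair. The point of $[y_1,y_1']$ at distance $\mu$ from $y_1$ is farther than $\kappa+2\delta$ from $Y\cup Y'$. So it is within $2\delta$ of some $z\in[y_2,y_2']$, and $d(z,y_2)=d(z,Y)\le\mu+2\delta$. Thus $y_1$ is near $y_2$, and likewise $y_1'$ is near $y_2'$.

For a short pair, $Z$ is $O(1)$-quasiconvex by Remark 1 and has finitely many orbits by Remark 2. By (4), a centre of three points of $Z$ is near one of them, or else near both $V$ and $V'$. So we may let $U$ consist of the points of $Z$ within a suitable constant of both $V$ and $V'$, together with one arbitrary orbit of $Z$. Let $\nu(\p)$ count the orbits of the first kind. Such an orbit and the type of $\p$ are both determined by the view from a point of the orbit. By Remark 2 there are $O(k^2)$ such views. $\square$

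\medskip
We choose $U$ and the spokes of $(Z,U)$ for one pair of each short type, and transport them by $G$. The set $W$ of {\it marks} of a pair consists of the ends of its spokes if the pair is short. If the pair is long, we put $W=Z$.

\sect{4. Polygons with finite stabilizer}

Let $\x$ be a configuration on a polygon $I$ with $q$ corners. Denote by $(Y_s,V_s)$ the frame carried by its coset at $s$, and by $Z_\sigma,U_\sigma,W_\sigma$ the sets attached to $\x|_\sigma$. If $\sigma,\sigma'$ are the sides of $I$ at $s$, put $P_s=V_s\cup W_\sigma\cup W_{\sigma'}$. Given $R$, for $v\in G$ put
$$I(v)=\{s\in I: d(v,P_s)\le R\}.$$

\head{Lemma 4.1.} There is $R=O(1)$, independent of $q$, with the following property. If $\x$ has finite stabilizer, then some $I(v)$ is not contained in a side of $I$.

\pf{} We choose $R$, a large even integer, at the end. No other constant in this proof depends on it. Assume that every $I(v)$ is contained in a side. We shall show that the stabilizer is infinite. The assumption gives
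$$d(P_s,P_{s'})>R\quad\mbox{for distinct non-adjacent corners $s,s'$.}\leqno(6)$$

For each $v$ fix a side containing $I(v)$, and call the other sides {\it free} at $v$. Once $v$ is given, number the corners cyclically so that the free sides are $\sigma_s=\{s,s+1\}$, $0\le s\le q-2$. Then $P_1,\dots,P_{q-2}$, and hence all marks of free sides, are farther than $R$ from $v$. In particular, a free side $\sigma$ with $d(v,Z_\sigma)\le R$ is short.

\medskip
{\bf a)} {\it Let $\lambda=O(1)$ and $0\le i\le j\le q-2$. For $i\le s\le j$ let $w_s^+,w_s^-$ be the ends of a spoke of $\sigma_s$ passing within $\lambda$ of $v$. If $R$ is large in terms of $\lambda$, the signs can be assigned so that for all $s,s'$}
$$(w_s^+|w_{s'}^+)_v\ge R-O(1),\qquad(w_s^-|w_{s'}^-)_v\ge R-O(1).\leqno(7)$$

Let $i<s\le j$. The four points $w_{s-1}^\pm,w_s^\pm$ belong to $P_s$, and they and $v$ are near $Y_s$. By (4), a centre of $v$ and any two of them is near $v$ or near $P_s$. So each of their Gromov products at $v$ is either $O(1)$ or at least $R-O(1)$.

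No three of them have all products $O(1)$, since otherwise (4) would place $v$ near $P_s$. The two ends of one spoke have product at most $\lambda$. By (1), we can therefore assign the signs successively so that (7) holds for neighbouring sides. We must show that the errors do not accumulate. We treat the sign $+$.

Choose $u_s\in P_s$ near a centre of $v,w_{s-1}^+,w_s^+$, and put $h_s=d(v,u_s)>R$. Both $u_s$ and $u_{s+1}$ are near $[v,w_s^+]$. Hence, for some $c_1=O(1)$,
$$(u_s|u_{s+1})_v\ge\min\{h_s,h_{s+1}\}-c_1.$$
Put $c_2=c_1+3\delta$ and let $R\ge3c_2+2\delta$. We prove by induction on $s'-s\ge0$ that
$$(u_s|u_{s'})_v\ge h_p-c_2,\qquad\mbox{where }h_p=\min\{h_s,\dots,h_{s'}\},\ s\le p\le s'.\leqno(8)$$
By (1) and symmetry, it suffices to show $(u_p|u_{s'})_v\ge h_p-c_1-2\delta$. This is clear if $s'\le p+2$.

Otherwise let $p'$ minimize $h$ on $[p+2,s']$. We have $(u_p|u_{p+2})_v\ge h_p-c_1-\delta$. By induction, $(u_{p+2}|u_{p'})_v$ and $(u_{p+2}|u_{s'})_v$ are at least $h_{p'}-c_2$. So $(u_p|u_{p'})_v\ge h_p-c_2-\delta$, and (6) gives
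$$R<d(u_p,u_{p'})\le h_{p'}-h_p+2c_2+2\delta.$$
It follows that $(u_{p+2}|u_{s'})_v\ge h_{p'}-c_2\ge h_p$. One more use of (1) proves (8). Now (7) follows by applying (1) to the chain $w_s^+,u_{s+1},u_{s'},w_{s'}^+$.

\medskip
{\bf b)} {\it There are $\lambda_1=O(1)$, $\lambda_1\ge8\mu$, and $v\in G$ such that $d(v,Z_\sigma)\le\lambda_1$ for all sides $\sigma$ free at $v$.}

For every side $\{s,s+1\}$ of $I$ choose a link $(y_s,y_s')\in Y_s\times Y_{s+1}$ minimizing $|y_s|+|y_s'|$. Among these $2q$ {\it chosen points} let $v$ be one farthest from $1$. Then
$$(1|y)_v\ge d(v,y)/2\quad\mbox{for every chosen point }y.\leqno(9)$$
Call a side {\it $\lambda$-close} if one of its chosen points is within $\lambda$ of $v$.

We claim that at least two sides are $8\mu$-close. By symmetry, assume $v=y_s$. Suppose that $y_{s-1}'$ and $y_{s+1}$ are both farther than $8\mu$ from $v$. By (9), the initial part of $[v,1]$ of length $4\mu$ follows both $[v,y_{s-1}']$ and $[v,y_{s+1}]$ within $\delta$. In particular, it is within $\kappa+\delta$ of $Y_s$.

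If the side $\{s,s+1\}$ is long, apply (9) to $y_s'$. The point of $[v,y_s']$ at distance $\mu$ from $v$ is then within $\kappa+2\delta<\mu$ of $Y_s$. This is impossible on a shortest path from $Y_s$ to $Y_{s+1}$. If the side is short, the point of $[v,1]$ at distance $4\mu$ from $v$ is within $2\delta$ of $[y_s',y_{s+1}]$, hence within $\mu$ of both $Y_s$ and $Y_{s+1}$. This gives a link $(y,y')$ with $|y|+|y'|\le2|v|-6\mu<|y_s|+|y_s'|$, again a contradiction. The claim follows.

Thus some free side $\sigma$ is $8\mu$-close. Take a spoke of $\sigma$ passing near $v$, with ends $w^\pm$. The geodesics $[v,w^\pm]$ lie near $Z_\sigma$. By the choice of the link, $|z|\ge|v|-O(1)$ on $Z_\sigma$. Hence the three Gromov products of $1,w^+,w^-$ at $v$ are at most some $c_0=O(1)$.

Choose $\lambda_1\ge8\mu$ so that the following holds.

\smallskip
$(*)$ Let $1\le s\le q-2$, and let $z^+,z^-\in P_s$ be within $2\mu$ of $Y_s$. If the three products of $1,z^+,z^-$ at $v$ are at most $c_0+2\delta$, then $y_{s-1}'$ and $y_s$ are within $\lambda_1$ of $v$.

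\smallskip
To see that this is possible, let $y$ be one of these two points and suppose $d(v,y)>2c_0+6\delta$. By (9) and (1), $(y|z^\pm)_v\le c_0+3\delta$. By (4), $v$ is near $y$ or near $P_s$, and the latter is excluded for large $R$.

Let $\sigma_i,\dots,\sigma_j$ be the maximal interval of $\lambda_1$-close free sides containing $\sigma$. Apply a), with $\lambda=\lambda_1+O(1)$, to spokes of these sides, including the spoke already selected. By (7) and (1), the three products of $1,w_j^+,w_j^-$ at $v$ are at most $c_0+2\delta$. If $j<q-2$, then $(*)$ with $s=j+1$ shows that $\sigma_{j+1}$ is $\lambda_1$-close, contrary to maximality. So $j=q-2$, and similarly $i=0$.

\medskip
{\bf c)} Let $J$ be the set of elements of $G$ within $\mu$ of every $Y_s$. Let $v$ be any element with the property stated in b). Apply a) to all its free sides, and let $v^\pm\in[v,w_0^\pm]$ be at distance $R/2$ from $v$.

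By (7), for each $s$ the point $v^\pm$ is within $\delta$ of a point of $[v,w_s^\pm]$ which is at least $R/2$ from both ends. These ends are near $Y_s$ and $Y_{s+1}$. So $v^\pm\in J$ by Remark 1. Since $(v^+|v^-)_v=O(1)$, one of the products $(1|v^\pm)_v$ is $O(1)$. For that sign, $|v^\pm|\ge|v|+R/2-O(1)>|v|$.

Every element of $J$ is within $\mu$ of all $Z_\sigma$, so it has the property stated in b), and the step can be repeated. Thus $J$ is infinite. By Remark 2, it consists of finitely many orbits of the stabilizer of $\x$. Hence the stabilizer is infinite. $\square$

\medskip
Fix this $R$. A pair with frames $(Y,V),(Y',V')$ is {\it nodal} if $d(V,V')\le2R$. A set of types of pairs on two given corners is {\it small} if it consists either of one type or of all nodal types. There are $O(k^2)$ nodal types, by Remark 2. So Lemmas 3.2 and 3.3 give

\head{Remark 3.} Let $\p$ range over the pairs with types in a small set. The couples $(\p,w)$, with $w$ a mark of $\p$, form $O(k^2)$ orbits of $G$. So do the couples $(\p,\eta)$, with $\eta$ a spoke of $\p$. We fix a representative of each orbit of the latter kind and call it a {\it model}.

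\sect{5. Polygons with infinite stabilizer}

\head{Lemma 5.1.} Each line $L_E$ contains a point $\omega_E$ with the following property. For every $\lambda$ and every geodesic segment $\eta$ starting at a vertex, the elements $g\in G$ such that $g\eta$ lies within $\lambda$ of $L_E$ and $d(\omega_E,g\eta)\le\lambda$ belong to boundedly many cosets $Eg$. The bound depends only on $\lambda$ and on $G$ with its generating set.

\pf{} Write $L=L_E$. For $E'\ne E$ define the {\it run} of $E'$ to be the smallest interval of $L$ containing all points of $L$ within $2\delta$ of $L_{E'}$. It lies within $4\delta$ of $L_{E'}$. By Lemma 1.1(b) there is $K=O(1)$ such that this run has length at most $K\max\{\tau_E,\tau_{E'}\}$, and the runs of distinct $E',E''$ overlap in length at most $K\max\{\tau_{E'},\tau_{E''}\}$.

The {\it core} of the run of $E'$ is the open interval of its points farther than $K\tau_{E'}$ from both ends. If the core is non-empty, then $\tau_{E'}<\tau_E$, so the run has length at most $K\tau_E$.

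We claim that a connected union of finitely many non-empty cores is contained in one of the corresponding runs. Remove the core with the largest $\tau_{E'}$. Each component of the union of the other cores meets the removed one. By induction, it is contained in the run of some $E''$ with $\tau_{E''}\le\tau_{E'}$. This run meets the core of $E'$ and overlaps the run of $E'$ in length at most $K\tau_{E'}$. So it is contained in the run of $E'$, which proves the claim.

By compactness, the cores do not cover any closed interval longer than $K\tau_E$. Let $\omega_E=L(0)$ be a point in no core.

Now let $\eta$ have length $\ell$, and allow constants to depend on $\lambda$. For each $g$ as in the statement there are a sign and $p\in[0,\ell]$ such that $g\eta(u)$ is near $L(\pm(u-p))$ for all $u\in[0,\ell]$. Since $G$ acts freely on vertices, only $O(1)$ elements $g$ have $p$ in a given unit interval.

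Let $M$ be a large constant. If there are too many cosets, the pigeonhole principle gives $g_0,\dots,g_M$ in distinct cosets, with the same sign (say $+$), such that
$$\theta_a=p_a-p_{a-1}\ge M\quad(1\le a\le M),\qquad\Delta=p_M-p_0\le\ell/M.$$
The element $h_a=g_{a-1}g_a^{-1}$ carries $L(u)$ near $L(u+\theta_a)$ for $u\in[-p_a,\ell-p_a]$. By Lemma 1.1(c), $\tau_{E(h_a)}\le2\theta_a\le2\ell/M$, and $L[-p_a,\ell-p_{a-1}]$ lies near $L_{E(h_a)}$. These intervals share a part of length at least $\ell/2$. By Lemma 1.1(b), all $E(h_a)$ are one subgroup $E'$. Also $E'\ne E$, as $h_a\notin E$.

The union of the intervals contains $L[-\Delta,\Delta]$, and $\Delta\ge M^2$. By slimness, the run of $E'$ contains $L[-\Delta/2,\Delta/2]$. But $\Delta\ge M\tau_{E'}/2$, so for $M>4K$ the point $\omega_E$ is in the core of $E'$. This is a contradiction. $\square$

\head{Lemma 5.2.} Prescribe a small set of types for each side of a polygon with $q$ corners. The configurations with infinite stabilizer whose sides have types in these sets split into at most $(O(k^2))^q$ families.

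\pf{} For each such $\x$ choose an element $g$ of infinite order in its stabilizer. After translating $\x$, we may assume that $E=E(g)$ belongs to a fixed set of representatives of conjugacy classes. Put $L=L_E$ and $\omega=\omega_E$.

By Remark 1, $L$ lies within $\mu$ of every $Y_s$. So all sides are short, and $L$ lies near every $Z_\sigma$. By Lemma 3.2(c), each side has a spoke $\eta_\sigma$ passing near $\omega$ and lying near $L$. Let $\rho$ be the largest of the distances $d(\omega,U_\sigma)$, attained at a side $\sigma_0$.

Fix a large constant $K$. Divide the configurations into $O(qk^2)$ classes according to the side $\sigma_0$, the model of $(\x|_{\sigma_0},\eta_{\sigma_0})$, and whether $\eta_{\sigma_0}$ has length at least $K\tau_E$. Since $q\le2^q$, it suffices to split each class into $(O(k^2))^{q-1}$ families.

\medskip
{\bf a)} Suppose that $\eta_{\sigma_0}$ has length at least $K\tau_E$. The model is fixed, so by Lemma 1.1(b) the subgroups $E$ of any two members of the class are conjugate. Hence they are equal.

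Write each $(\x|_\sigma,\eta_\sigma)$ as the translate of a model by $g_\sigma$. For $\sigma\ne\sigma_0$ there are $O(k^2)$ choices of the model. By Lemma 5.1, there are then $O(1)$ choices of the coset $C_Eg_\sigma$ for every $\sigma$. The configurations with the same choices form a family, with $C=C_E$.

\medskip
{\bf b)} Suppose that $\eta_{\sigma_0}$ is shorter than $K\tau_E$. Then $\rho=O(\tau_E)$. Also $\rho$ is bounded on the class, because the model is fixed. Choose a member $\x^*$, with data $E^*,L^*,\omega^*,\rho^*$, such that $\rho\le\rho^*+1$ throughout the class.

Translate every other member $\x$, together with $L$ and $\omega$, so that its couple $(\x|_{\sigma_0},\eta_{\sigma_0})$ coincides with that of $\x^*$. By Lemma 3.2(a), $\omega$ and $\omega^*$ are near the points of this common spoke at distances $\rho+O(1)$ and $\rho^*+O(1)$ from its origin. So $\omega^*$ is near $L$, and for every side $\sigma$ of $\x$
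$$d(\omega^*,U_\sigma)\le d(\omega^*,\omega)+\rho\le\rho^*+O(1).$$

Choose a new spoke $\zeta$ of $\x|_\sigma$ passing near $\omega^*$ and lying near $L$. By Lemma 3.2(a), its origin is within $\rho^*+O(1)$ of $\omega^*$. Let $\zeta'$ be its initial part of length $\rho^*$, or all of $\zeta$ if $\zeta$ is shorter. Then $\zeta'$ passes near $\omega^*$ and stays within $\rho^*+O(1)$ of it. It lies near $L$, and hence near $Z_{\sigma_0}$. Since $\rho^*=d(\omega^*,U_{\sigma_0})$, Lemma 3.2(b) shows that $\zeta'$ lies near $L^*$.

Write $(\x|_\sigma,\zeta)$ as the translate of one of the $O(k^2)$ models by an element $g$. Apply Lemma 5.1 to the truncated model spoke: $g$ belongs to one of $O(1)$ cosets of $E^*$. Moreover, $g$ carries the origin of the model spoke into a ball of radius $O(\tau_{E^*})$ about $\omega^*$. By Lemma 1.1(a), there are $O(1)$ possibilities for $g$.

Thus there are $O(k^2)$ possibilities for each $\x|_\sigma$, while $\x|_{\sigma_0}$ is fixed. So the class consists of $(O(k^2))^{q-1}$ types. $\square$

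\sect{6. Counting the pieces}

\pf{ of Theorem 1} Let $x\in T$, with configuration $\x$. We cut the $N$-gon into {\it cells} by non-crossing diagonals. Start with the $N$-gon itself, and treat each remaining polygon $I$ as follows.

If $\x|_I$ has infinite stabilizer, declare $I$ a {\it periodic} cell. Otherwise take $v$ from Lemma 4.1 applied to $\x|_I$. Observe that if $v$ is within $R$ of a mark of a side of $I$, then both ends of this side belong to $I(v)$. There are two cases.

If $I(v)$ has two elements, they are not adjacent in $I$. By the observation, $v$ is within $R$ of both sets $V_s$. So the pair is nodal. Cut $I$ along this diagonal and call the diagonal {\it nodal}.

If $I(v)$ has at least three elements, declare $I(v)$ a {\it rigid} cell. Say that it {\it owns} those of its sides which are diagonals of $I$, and continue with the polygons that these diagonals cut off. By the observation, for each corner $s$ of the cell the point $v$ is within $R$ of $V_s$, or of a mark of a side of the cell at $s$ that the cell does not own.

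The process ends because the polygons become smaller. The {\it scheme} of $x$ records the resulting dissection, the kind of each cell, and for each diagonal its owner or the fact that it is nodal. Every dissection is part of one of at most $4^N$ triangulations, so there are $O(1)^N$ schemes.

Fix a scheme. The dual graph of the dissection is a tree. Hence the cells can be ordered so that the owner of a diagonal precedes the other cell containing it. Going through the cells in this order, we subdivide the set of $x\in T$ with this scheme into classes. On each class, the restrictions to every treated cell will form a family, and for a rigid cell they will have one type.

Consider one of the current classes and the next cell $I$, with $q$ corners. A side of $I$ not owned by $I$ is a side of the $N$-gon, a nodal diagonal, or a side of an earlier rigid cell. In each case its types on the class lie in a small set.

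If $I$ is periodic, it owns no sides, and Lemma 5.2 divides the class into $(O(k^2))^q$ parts as required. If $I$ is rigid, take the point $v$ which produced it. By Remarks 2 and 3, the view from $v$ of each of the $q$ cosets belongs to a list of length $O(k^2)$ that depends only on the class and the corner. So $\x|_I$ has $(O(k^2))^q$ possible types.

There are at most $N-3$ diagonals, so the numbers $q$ add up to at most $N+2(N-3)=3(N-2)$. The total number of final classes is therefore at most
$$O(1)^N\,(O(k^2))^{3(N-2)}\le(ck)^{6(N-2)}.$$

For a final class, consider the path in the dual tree from the cell containing the side $(1,1)$ to the cell containing the side $(n,m)$. The diagonals that it crosses separate these two sides, so they form an increasing sequence of pairs $(i,j)$. By Lemma 2.1, the class is contained in a translate of an admissible product lying in $T$. $\square$

\pf{ of Corollary 1} Let $A$ be conjugate to an $\varepsilon$-quasiconvex subgroup. The set $Y$ of Lemma 3.1 has at most $\nu=\nu(G,\varepsilon)$ orbits, so $b(A)\le\nu$.

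Suppose that an infinite cyclic group $C$ meets $A$ non-trivially. For a vertex $z$ on a line joining the limit points of $C$ we have $Cz\subseteq Y$. Hence $|C:C\cap A|\le\nu$. So in an admissible product each $C_aK_a$ is a union of at most $\nu^2$ cosets $\gamma K_a$. Move the elements $\gamma$ to the left by conjugating the preceding factors. This splits the product into at most $\nu^{2N}$ translates of pure products, and Theorem 1 applies. $\square$

\pf{ of Corollary 2} We bound $b(A)$ for a non-elementary subgroup $A$ of rank at most $k$.

(a) Let $G_0$ be a subgroup of finite index in $G$ acting freely and cocompactly on a tree or on the hyperbolic plane. Put $A_0=A\cap G_0$. Then $b(A)\le b(A_0)$ and $\rk A_0=O(k)$.

In the case of a tree, the points of $V(A_0)$ correspond, up to bounded distance, to branch points of the minimal $A_0$-invariant subtree. These form at most $2\rk A_0-2$ orbits. In the case of the plane, they correspond to incentres of ideal triangles in the convex hull of the limit set. Each incentre projects to the centre of an embedded disc of definite radius in the convex core, and the core has area $2\pi|\chi(A_0)|=O(k)$. In both cases $b(A)=O(k)$.

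To get an absolute constant for free groups, embed $G$ in the free group of rank $2$. The conjugating elements and the cyclic factors in Lemma 2.1 lie in the subgroup generated by $e,f$ and the $G_i,H_j$, hence in $G$.

(b) We use the carriers of Lazarovich and Munro [7; Theorem B, Lemma 3.2], which develop ideas of [6]. They give $\lambda$ and $k'$, depending only on $G$ and $k$, and a connected $A$-invariant subgraph $\Theta\subseteq\Gamma$ with two properties. Any two vertices of $\Theta$ are joined in $\Theta$ by a $\lambda$-quasigeodesic, and $A\backslash\Theta$ is a finite graph with first Betti number at most $k'$. After deleting hanging trees, $A\backslash\Theta$ has at most $2k'$ vertices of degree at least $3$.

Allow constants to depend on $\lambda$. A point $p\in V(A)$ is near a centre of three vertices of $\Theta$ which can be taken arbitrarily far from $p$. Shortest paths in $\Theta$ between them pass near $p$, at points that are also near each other in $\Theta$. If no vertex of degree at least $3$ were near $p$, the three paths would share a long arc. This is impossible, since their common points are near $p$. So $b(A)$ is bounded in terms of $G$ and $k$. $\square$

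\sect{7. Sharpness of the estimate}

\pf{ of Theorem 2} Fix $\ell\ge2$. We first construct three subgroups of a free group, then assemble products from them, and finally pass to $G$.

\medskip
{\bf a)} Let $s,t,u$ denote distinct elements of $\{1,2,3\}$. Consider the free group on four letters $a$ and $y_{st}=y_{ts}$. Choose three distinct primes $p_{st}=p_{ts}>(\ell+1)^6$, with product $\Pi$. Let $M_{st}$ be the six numbers $1,\ell+1,\dots,(\ell+1)^5$, in any order. Then
$$\mbox{if $|e_{st}|\le\ell$ and one of the primes divides $\sum e_{st}M_{st}$, then all $e_{st}=0$.}\leqno(10)$$
Put $\ell_{st}=\ell$ for $s<t$ and $\ell_{st}=\ell+1$ for $s>t$.

The graph $\Theta_s$ has vertex set $\Z/p_{st}p_{su}$ and edges $z\to z+1$ labelled by $a$. For each $t\ne s$ it also has a directed cycle of $\ell_{st}$ edges, labelled by $y_{st}$, through the vertices $0,M_{st},\dots,(\ell_{st}-1)M_{st}$. This is a folded graph. Its loops at $0$ define a subgroup $B_s$ of rank at most $2\ell+3$.

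Choose any six digits $0\le d_{st}<\ell_{st}$ and put $z_{st}=d_{st}M_{st}$. Since $\ell$ and $\ell+1$ are coprime, some power $\bar y_{st}=\bar y_{ts}$ of $y_{st}$ leads from $0$ to $z_{st}$ in $\Theta_s$ and from $0$ to $z_{ts}$ in $\Theta_t$. Thus
$$\bar y_{st}a^z\bar y_{su}^{-1}\in B_s\quad\mbox{whenever}\quad z\equiv z_{su}-z_{st}\pmod{p_{st}p_{su}}.$$
Take $z$ with
$$z\equiv z_{32}-z_{31}\pmod{p_{13}p_{23}},\qquad z\equiv z_{12}-z_{13}+z_{23}-z_{21}\pmod{p_{12}}.$$
By the second congruence, $z=z'+z''$, where $z'\equiv z_{12}-z_{13}$ modulo $p_{12}p_{13}$ and $z''\equiv z_{23}-z_{21}$ modulo $p_{12}p_{23}$. Hence
$$\bar y_{13}a^z\bar y_{23}^{-1}=(\bar y_{13}a^{z'}\bar y_{12}^{-1})(\bar y_{12}a^{z''}\bar y_{23}^{-1})\in B_1B_2\cap B_3.$$
By (10), the residue of $z$ modulo $\Pi$ determines all six digits. So $B_1B_2\cap B_3$ contains a set $D$ of $\ell^6$ such elements with distinct non-zero residues.

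\medskip
{\bf b)} Let $F$ be the free product of four copies of this free group, distinguished by superscripts $0,1,2,3$. Writing $[i]\in\{0,1\}$ for the parity of $i$, put
$$G_i=B_1^{[i]}*B_2^{[i-1]}*B_3^2*B_3^3,\qquad H_j=B_3^0*B_3^1*B_1^{2+[j]}*B_2^{2+[j-1]}.$$
These subgroups have rank at most $8\ell+12$. Their Stallings graphs are wedges of graphs $\Theta_s$ at the vertices $0$. We have $D^{[i]}\subseteq G_iG_{i+1}\cap H_1$ and $D^{2+[j]}\subseteq G_n\cap H_jH_{j+1}$. Therefore
$$D^{[1]}\cdots D^{[n-1]}\,D^{2+[1]}\cdots D^{2+[m-1]}\subseteq T.$$

Let $\phi$ map $F$ onto the free product of four cyclic groups of order $\Pi$, by killing all letters $y_{st}$ and the $\Pi$-th powers of the letters $a$. Consecutive sets $D$ above belong to different copies. So $\phi(T)$ has at least $\ell^{6(n+m-2)}$ elements.

We claim that $\phi(w)=1$ whenever $w$ is conjugate in $F$ both into some $G_i$ and into some $H_j$. We may assume $w$ cyclically reduced, so that it labels closed paths in both graphs. In each of the four copies, $G_i$ and $H_j$ use graphs $\Theta_s$ and $\Theta_t$ with $s\ne t$, whose only common letters are $a$ and $y_{st}$.

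If $w=a^z$, then $\Pi$ divides $z$. Otherwise, let $a^z$ be a maximal power of this letter $a$ in the cyclic word $w$. In both graphs it starts and ends on the $y_{st}$-cycle, which contains $0$. So
$$z\equiv e_{st}M_{st}\pmod{p_{st}p_{su}},\qquad z\equiv e_{ts}M_{ts}\pmod{p_{st}p_{tu}},$$
with $|e_{st}|,|e_{ts}|\le\ell$. By (10), $e_{st}=e_{ts}=0$. Hence $\Pi$ divides $z$, which proves the claim.

\medskip
{\bf c)} By [3; Theorems 6.14 and 4.31, Proposition 4.33], for every $d$ a non-elementary hyperbolic group contains a quasiconvex almost malnormal subgroup $F_d\times K$, with $F_d$ free of rank $d$ and $K$ finite. Apply this to $G$ with $d=2$, and then to $F_2$. We obtain $F\le F_2\le G$ such that elements of $F$ conjugate in $G$ are conjugate in $F$. Here $F_2$ is quasiconvex and independent of $\ell$. So the $G_i,H_j$ are quasiconvex in $G$, and the tree argument of Corollary 2(a) shows that their branching numbers are $O(\ell)$.

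Suppose that $xS\subseteq T$, where $S$ is admissible in $G$. Since $T\subseteq F$, the element $x$ and every factor of $S$ lie in $F$. By b), $\phi$ kills these factors, so it is constant on $xS$. Thus $r(T)\ge\ell^{6(n+m-2)}$.

Choose $c'>0$ small enough. If $c'k>1$, take $\ell=\lceil c'k\rceil$. If $c'k\le1$, trivial subgroups suffice. $\square$

\medskip
For fixed $\ell$ this construction uses only four different subgroups. So the exponential dependence on $n+m$ in Corollary 1 is necessary as well.

\sect{References}
{\small\parindent=0pt\parskip=2pt

[1] A. Bier, O. Bogopolski, {\it Structure of solutions of exponential equations in acylindrically hyperbolic groups}, arXiv:2205.11662.

[2] M. Bridson, A. Haefliger, {\it Metric spaces of non-positive curvature}, Springer, 1999.

[3] F. Dahmani, V. Guirardel, D. Osin, {\it Hyperbolically embedded subgroups and rotating families in groups acting on hyperbolic spaces}, Mem. Amer. Math. Soc. 245 (2017), no. 1156.

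[4] J. Friedman, {\it Sheaves on graphs, their homological invariants, and a proof of the Hanna Neumann conjecture}, Mem. Amer. Math. Soc. 233 (2015), no. 1100.

[5] \'E. Ghys, P. de la Harpe (eds.), {\it Sur les groupes hyperboliques d'apr\`es Mikhael Gromov}, Birkh\"auser, 1990.

[6] I. Kapovich, R. Weidmann, {\it Freely indecomposable groups acting on hyperbolic spaces}, Internat. J. Algebra Comput. 14 (2004), 115--171.

[7] N. Lazarovich, Z. Munro, {\it On intersections of locally quasiconvex subgroups}, arXiv:2608.15747.

[8] M. Linton, {\it On the intersections of finitely generated subgroups of free groups: reduced rank to full rank}, arXiv:2108.10814.

[9] A. Minasyan, {\it On products of quasiconvex subgroups in hyperbolic groups}, arXiv:math/0404397.

[10] A. Minasyan, L. Mineh, {\it Quasiconvexity of virtual joins and separability of products in relatively hyperbolic groups}, arXiv:2207.03362.

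[11] L. Mineh, D. Spriano, {\it Separability in Morse local-to-global groups}, arXiv:2308.11603.

[12] I. Mineyev, {\it Submultiplicativity and the Hanna Neumann conjecture}, Ann. of Math. 175 (2012), 393--414.

[13] E. Rips, {\it Subgroups of small cancellation groups}, Bull. London Math. Soc. 14 (1982), 45--47.

[14] J. Stallings, {\it Topology of finite graphs}, Invent. Math. 71 (1983), 551--565.

[15] H. C. Tran, {\it On strongly quasiconvex subgroups}, arXiv:1707.05581.
\par}

\end{document}
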